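\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title{A Short Proof of Bruveris's Theorem\\ on Optimal Reparametrisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The square root velocity distance between two unparametrised curves is an infimum over pairs of reparametrisations. Bruveris proved that it is attained for $C^1$-curves and that it need not be attained for Lipschitz curves. We give a short proof of both statements. A pair of reparametrisations is encoded by one $1$-Lipschitz function. Existence then follows from one weak limit and McShane's extension formula, without a semicontinuity theorem. The same formula shows that the infimum is not attained for a certain plane curve and its mirror image.
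\end{abstract}

\section{Introduction}

The aim of this paper is to give a short, self-contained proof of a basic theorem about the matching problem in elastic shape analysis.

Following Srivastava, Klassen, Joshi and Jermyn~\cite{SKJJ}, one represents an absolutely continuous curve $c : I \to \R^d$, where $I=[0,1]$, by the function $R(c) = c'/\sqrt{|c'|}$, taken to be $0$ where $c'$ vanishes. Parametrised curves are compared by
\[
\dist(b,c) = \| R(b) - R(c) \|_{L^2}\,.
\]
Let $\Gb$ be the set of absolutely continuous, nondecreasing maps of $I$ onto itself. The shapes of $b$ and $c$ are then at distance
\begin{equation}
\label{eq:inf}
\inf_{\beta,\gamma \in \Gb} \dist(b \circ \beta, c \circ \gamma)\,.
\end{equation}
A minimising pair $(\beta,\gamma)$ tells us which points of the two curves correspond, so it matters whether such a pair exists.

Trouv\'e and Younes~\cite{TY} developed an existence theory for closely related matching functionals. Lahiri, Robinson and Klassen~\cite{LRK} showed that \eqref{eq:inf} is attained when one curve is piecewise linear. The result we are concerned with is due to Bruveris~\cite{Bruveris}.

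\begin{thm*}[Bruveris]
\leavevmode
\begin{enumerate}
\item
For every $d \geq 1$ and all $b,c \in C^1(I,\R^d)$, the infimum \eqref{eq:inf} is a minimum.
\item
For every $d \geq 2$ there are Lipschitz curves $b,c : I \to \R^d$ for which it is not a minimum.
\end{enumerate}
\end{thm*}

The proof of the first part in~\cite{Bruveris} extracts a limit with the theorems of Arzel\`a--Ascoli and Banach--Alaoglu, applies a semicontinuity theorem for concave integrands, and then rebuilds the limit on countably many intervals. The second part uses a slowly rotating vector, the equality cases in a chain of Cauchy--Schwarz inequalities, a topological argument and a second construction on countably many intervals. Later work has widened the setting. Bauer et al.~\cite{BCKKNP} treat piecewise $C^1$-curves and general elastic metrics, relying on the theory of~\cite{TY}. Grasmair~\cite{Grasmair} studies a relaxed distance for curves of bounded variation, by extending theorems of Reshetnyak.

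Our proof rests on three observations.
\begin{itemize}
\item
It suffices to consider pairs $(\Id+u,\Id-u)$ with $u$ a $1$-Lipschitz function. The functional is then linear in $w=\sqrt{1-(u')^2}$, and $(u',w)$ is a unit vector. The semicontinuity theorem is replaced by the fact that a weak-$*$ limit of unit vector fields has length at most $1$.
\item
McShane's extension~\cite{McShane} of $u$ from a closed set has slope $\pm1$ outside that set. This one formula replaces both constructions on intervals.
\item
In the counterexample no rotation is needed. The strict monotonicity of one coordinate of the curves does the same work, and the analysis of equality becomes a single identity.
\end{itemize}

Several ideas come from earlier work. From~\cite{Bruveris} we take the normalisation $\beta'+\gamma'=2$ and the use of a nowhere dense set of positive measure. We also take from there the idea of stopping one curve at a time where the integrand is negative, which appears in~\cite{LRK} as well. Treating the integrand as an extra coordinate is a classical device in optimal control~\cite{Cesari}, and Minguzzi~\cite{Minguzzi} uses it for the Lorentzian length, of which $\int\sqrt{1-(u')^2}$ is the simplest example.

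Sect.~\ref{sec:lip} contains two lemmas used for both parts of the theorem. Part~1 is proved in Prop.~\ref{prop:existence} and part~2 in Cor.~\ref{cor:counter}. Remark~\ref{rem:ae}, which is not needed for the theorem, extends part~1 to bounded derivatives that are continuous almost everywhere.

\subsection*{Notation}
We write $\lambda$ for Lebesgue measure, $\one_A$ for the indicator function of $A$ and $\|\cdot\|$ for the $L^2$-norm on $I$. For the two curves under consideration, $p$ and $q$ denote fixed Borel representatives of $R(b)$ and $R(c)$.

Apart from basic Lebesgue theory we use two textbook facts. The first is the substitution rule \cite[(20.5)]{HS}: for $\varphi \in \Gb$ and $h \in L^1(I)$, the function $(h\circ\varphi)\varphi'$ is integrable and
\begin{equation}
\label{eq:subst}
\int_0^t (h \circ \varphi)\,\varphi' = \int_0^{\varphi(t)} h \qquad\text{for all } t \in I\,.
\end{equation}
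The second is the sequential Banach--Alaoglu theorem \cite[Sect.~3.4 and 3.6]{Brezis}: if $z_n : I \to \R^2$ are measurable with $|z_n| \leq 1$ a.e., then there are a subsequence and a measurable $z$ with $|z| \leq 1$ a.e., such that $\int_I h z_n \to \int_I h z$ along the subsequence for every $h \in L^1(I)$. Here $|\cdot|$ is the Euclidean norm.

\section{Reparametrisations as Lipschitz functions}
\label{sec:lip}

Throughout this section $b$ and $c$ are absolutely continuous and $\varphi \in \Gb$. Taking for $h$ in \eqref{eq:subst} the components of $b'$ shows that $b \circ \varphi$ is absolutely continuous with derivative $(b'\circ\varphi)\varphi'$. Hence $R(b\circ\varphi) = (p\circ\varphi)\sqrt{\varphi'}$, and likewise for $c$. Taking $h = |p|^2$, $|q|^2$ and $|p-q|^2$ now gives
\begin{equation}
\label{eq:inv}
\|R(b\circ\varphi)\| = \|p\|\,,\qquad
\|R(c\circ\varphi)\| = \|q\|\,,\qquad
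\dist(b\circ\varphi, c\circ\varphi) = \dist(b,c)\,.
\end{equation}

Let $\U$ be the set of $1$-Lipschitz functions $u : I \to \R$ with $u(0)=u(1)=0$. For $u \in \U$ both $\Id+u$ and $\Id-u$ belong to $\Gb$, and we define
\[
f_u(t) = \big\langle p(t+u(t)),\, q(t-u(t)) \big\rangle\,,\qquad
E(u) = \int_I f_u \sqrt{1-(u')^2} \ud t\,.
\]

\begin{lemma}
\label{lem:reduce}
The infimum \eqref{eq:inf} is attained if and only if $E$ has a maximum on $\U$.
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{eq:inv}, we get for $u \in \U$
\[
\dist\big(b\circ(\Id+u),\, c\circ(\Id-u)\big)^2 = \|p\|^2 + \|q\|^2 - 2E(u)\,.
\]
It remains to see that a general pair $\beta,\gamma \in \Gb$ gives no other values. Put $\varphi = \frac12(\beta+\gamma) \in \Gb$ and $\delta = \frac12(\beta-\gamma)$. Since $\beta$ and $\gamma$ are nondecreasing, $|\delta(t)-\delta(s)| \leq |\varphi(t)-\varphi(s)|$ for all $s,t$. As $\varphi$ is onto, $u(\varphi(t)) = \delta(t)$ therefore defines a function $u \in \U$. Then $\beta = (\Id+u)\circ\varphi$ and $\gamma = (\Id-u)\circ\varphi$, so by \eqref{eq:inv} the pairs $(\beta,\gamma)$ and $(\Id+u,\Id-u)$ give the same distance.
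\end{proof}

The next lemma allows us to discard any open part of the integral $E(u)$.

\begin{lemma}
\label{lem:cut}
Let $u \in \U$ and let $K \subseteq I$ be a closed set containing $0$ and $1$. Then the function
\[
u_K(t) = \min_{s \in K} \big( u(s) + |t-s| \big)
\]
belongs to $\U$ and satisfies
\[
E(u_K) = \int_K f_u \sqrt{1-(u')^2} \ud t\,.
\]
\end{lemma}

\begin{proof}
As a minimum of $1$-Lipschitz functions, $u_K$ is $1$-Lipschitz. For $t \in K$ the minimum is attained at $s=t$, because $u$ is $1$-Lipschitz. So $u_K = u$ on $K$, and in particular $u_K \in \U$. The two derivatives agree at each non-isolated point of $K$ where both exist. Thus the integrands of $E(u_K)$ and $E(u)$ agree a.e.\ on $K$.

Now let $t \notin K$ be a point where $u_K$ is differentiable, and let $s \in K$ attain the minimum for $t$. The function $\tau \mapsto u(s)+|\tau-s|-u_K(\tau)$ is nonnegative and vanishes at the interior point $t \neq s$. Its derivative at $t$ is therefore zero, which means $u_K'(t) = \pm1$. Thus the integrand of $E(u_K)$ vanishes a.e.\ outside $K$.
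\end{proof}

\section{Existence of optimal reparametrisations}

We can now prove the first part of the theorem. The derivatives $b'$ and $c'$ are allowed to vanish on arbitrary sets.

\begin{proposition}
\label{prop:existence}
For $b,c \in C^1(I,\R^d)$ the infimum \eqref{eq:inf} is attained.
\end{proposition}

\begin{proof}
The map $x \mapsto x/\sqrt{|x|}$, extended by $0 \mapsto 0$, is continuous, so we can take $p$ and $q$ continuous. Choose $u_n \in \U$ with $E(u_n) \to \sup E$ and put $w_n = \sqrt{1-(u_n')^2}$.

\smallskip\noindent
{\bfseries Step 1:} Passing to the limit. \newline
The vectors $(u_n',w_n)$ have length $1$ a.e. After passing to a subsequence they converge weak-$*$ to a pair $(v,w)$ with $v^2+w^2 \leq 1$ a.e., and $w \geq 0$ a.e.\ because $w_n \geq 0$. Testing with $\one_{[0,t]}$ shows that $u_n(t) \to u(t) := \int_0^t v$ for every $t$. Hence $u \in \U$ and
\begin{equation}
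\label{eq:w}
0 \leq w \leq \sqrt{1-(u')^2} \quad\text{a.e.}
\end{equation}
By continuity of $p$ and $q$ we have $f_{u_n} \to f_u$ pointwise and boundedly, hence in $L^1$. Since $0 \leq w_n \leq 1$, it follows that
\[
\sup E = \lim_{n\to\infty} \int_I f_{u_n} w_n \ud t
= \lim_{n\to\infty} \int_I f_u w_n \ud t
= \int_I f_u w \ud t\,.
\]

\smallskip\noindent
{\bfseries Step 2:} Discarding the negative part. \newline
The set $K = \{f_u \geq 0\} \cup \{0,1\}$ is closed. By \eqref{eq:w} and Lem.~\ref{lem:cut},
\[
\sup E = \int_I f_u w \ud t
\leq \int_K f_u w \ud t
\leq \int_K f_u \sqrt{1-(u')^2} \ud t
= E(u_K)\,.
\]
So $u_K$ maximises $E$, and Lem.~\ref{lem:reduce} finishes the proof.
\end{proof}

\subsection{Counterexample}
Let $A \subset (0,1)$ be an open dense set with $\lambda(A) < 1$. For instance, surround the $k$-th rational number in $(0,1)$, $k \geq 1$, by an open subinterval of length at most $2^{-k-1}$ and take the union. Put $B = I \setminus A$ and
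\[
a(t) = \lambda(A \cap [0,t])\,.
\]
Because $A$ is open and dense, $a$ is strictly increasing. With orthonormal vectors $e_1,e_2 \in \R^d$ we define a curve and its mirror image,
\[
b(t) = a(t)\,e_1 + (t-a(t))\,e_2\,,\qquad
c(t) = a(t)\,e_1 - (t-a(t))\,e_2\,.
\]
Both are Lipschitz and have unit speed a.e. We may therefore take $p = \one_A e_1 + \one_B e_2$ and $q = \one_A e_1 - \one_B e_2$, so that
\begin{equation}
\label{eq:pq}
\langle p(x), q(y) \rangle = \one_A(x)\one_A(y) - \one_B(x)\one_B(y)\,.
\end{equation}

\begin{proposition}
\label{prop:counter}
For these curves $\sup E = \lambda(A)$, but $E(u) < \lambda(A)$ for every $u \in \U$.
\end{proposition}

\begin{proof}
{\bfseries Step 1:} $E(u) < \lambda(A)$. \newline
For $u=0$ we have $E(0) = \lambda(A)-\lambda(B) < \lambda(A)$. For $u \neq 0$ put
\[
g_\pm(t) = \one_A(t \pm u(t)) \sqrt{1 \pm u'(t)}\,,
\qquad\text{so that}\qquad
\int_0^t g_\pm^2 = a(t \pm u(t))
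\]
by \eqref{eq:subst}. Setting $t=1$ gives $\|g_\pm\|^2 = \lambda(A)$. At a point $t$ with $u(t) \neq 0$ the two integrals differ, since $a$ is strictly increasing, and so $g_+ \neq g_-$ in $L^2$. Dropping the last term in \eqref{eq:pq}, we obtain
\[
E(u) \leq \int_I g_+ g_- \ud t = \lambda(A) - \tfrac12 \|g_+ - g_-\|^2 < \lambda(A)\,.
\]

\smallskip\noindent
{\bfseries Step 2:} $\sup E \geq \lambda(A)$. \newline
Let $C \subset A$ be compact. Since $f_0 = 1$ on $A$, Lem.~\ref{lem:cut} with $u=0$ and $K = C \cup \{0,1\}$ gives $E(u_K) = \lambda(C)$. By inner regularity of Lebesgue measure, $\lambda(C)$ can be taken arbitrarily close to $\lambda(A)$.
\end{proof}

Together with Lem.~\ref{lem:reduce} this gives the second part of the theorem.

\begin{corollary}
\label{cor:counter}
In every dimension $d \geq 2$, the infimum \eqref{eq:inf} is not attained for the Lipschitz curves $b$ and $c$ defined above.
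\end{corollary}

In this example $p$ and $q$ are discontinuous only on $B$, which may be a Cantor set of arbitrarily small positive measure. Discontinuities on a null set, by contrast, do no harm.

\begin{remark}
\label{rem:ae}
Prop.~\ref{prop:existence} remains true if $p$ and $q$ are bounded and are continuous at every point outside a Borel null set $N$. Construct $u$ and $w$ as before, and let $Z$ be the set of those $t$ for which $t+u(t)$ or $t-u(t)$ lies in $N$. By \eqref{eq:subst} with $h = \one_N$ we have $(u')^2 = 1$ a.e.\ on $Z$. So $w=0$ a.e.\ on $Z$ by \eqref{eq:w}, and $\int_Z w_n \to 0$. Outside $Z$ we still have $f_{u_n} \to f_u$ pointwise and boundedly. Therefore $\int_I (f_{u_n}-f_u) w_n \to 0$, and Step~1 stands. In Step~2 the set $K$ need not be closed. However, $f_u$ is continuous at each point outside $Z$, so $\overline K \setminus K \subseteq Z$. The integral of $f_u\sqrt{1-(u')^2}$ over $K$ thus equals the one over $\overline K$, and $u_{\overline K}$ maximises $E$.
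\end{remark}

\end{document}
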